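\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of the upper bound\\
for the number of orbital topological types\\
of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fedorov proved that planar polynomial vector fields of degree $n$ with
finitely many singular points and at most $H$ limit cycles have at most
$10^{157(H+n^2)}$ orbital topological types. We give a self-contained proof
with a slightly better constant. A single algebraic curve serves as a
cross-section of the whole flow, and its return map cuts the sphere into
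$O(H+n^2)$ flow boxes. The argument uses neither the local nor the global
classification of phase portraits.
\end{abstract}

\tableofcontents

\section{Introduction}

Let
\[
v=P(x,y)\frac\partial{\partial x}+Q(x,y)\frac\partial{\partial y}
\]
be a polynomial vector field on the plane. Two fields are \emph{orbitally
topologically equivalent} if some homeomorphism between their phase spaces
sends trajectories onto trajectories and keeps the direction of motion. We
want to bound the number of equivalence classes in terms of the degree. Our
terminology is that of Fedorov~\cite{F2}.

\begin{definition}
A \emph{$*$-field} is a polynomial field with finitely many singular points.
A nonempty closed set $\Pi\subset\R^2$ is \emph{admissible} for a $*$-field
$v$ if $\partial\Pi$ is a union of limit cycles of $v$. The restriction of $v$
to such a set is a \emph{$P$-field}. Its degree is $\deg v$, and its limit
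cycles are the limit cycles of $v$ lying in $\Pi$, including those on the
boundary.
\end{definition}

\subsection{Equivalence modulo limit cycles}

The number of limit cycles is an invariant of the equivalence, and to bound it
in terms of the degree is part of Hilbert's 16th problem. (An ineffective
bound has recently been announced in~\cite{O}; we do not use it.) One
therefore either treats this number as a parameter or weakens the equivalence.

\begin{definition}
A \emph{nest} is an open annulus without singular points whose two boundary
curves are limit cycles. Two fields are \emph{equivalent modulo limit cycles}
if they become orbitally topologically equivalent once all their nests are
removed from the plane.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{main1}
The $*$-fields of degree at most $n$ with at most $H$ limit cycles fall into
at most $10^{17H+153n^2}$ orbital topological classes.
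\end{theorem}

\begin{theorem}\label{main2}
The $*$-fields of degree at most $n$ fall into at most $10^{221n^2}$ classes
of equivalence modulo limit cycles.
\end{theorem}

As in~\cite{F2}, both are consequences of a statement about $P$-fields.

\begin{theorem}\label{main3}
The $P$-fields of degree at most $n$ with at most $H$ limit cycles fall into
at most $10^{17H+153n^2}$ orbital topological classes.
\end{theorem}

The bounds in~\cite{F2} are $10^{157(H+n^2)}$ for Theorems~\ref{main1}
and~\ref{main3}, and $10^{471n^2}$ for Theorem~\ref{main2}. The lower bound
$c^{n^2}$, $c>1$, that accompanies Theorem~\ref{main2} is the subject of a
separate paper~\cite{F1} and is not reproved here.

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $\Pi=\R^2$ in Theorem~\ref{main3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Bezout's theorem a $*$-field has at most $n^2$ singular points. (If the
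greatest common divisor of $P$ and $Q$ has degree $\delta$, its real zeros are
singular points of a reduced curve of degree at most $\delta$. This gives at
most $\delta^2+(n-\delta)^2\le n^2$ points in all.) The Finiteness Theorem
\cite{E,I} states that each planar polynomial field has finitely many limit
cycles. Group them according to the set of singular points they enclose. These
sets are nonempty, and any two are nested or disjoint, so there are at most
$2n^2$ groups.

Two limit cycles bound a nest exactly when they belong to the same group.
Removing the nests thus removes the open annulus between the two extreme
cycles of each group. What remains is admissible and contains at most $4n^2$
limit cycles. Apply Theorem~\ref{main3} with $H=4n^2$.
\end{proof}

Fedorov's proof of Theorem~\ref{main3} describes the singular points and
polycycles by means of the sector decomposition and the Finiteness Theorem. It
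then builds a graph, now called the LMF graph~\cite{GI}, and shows that the
graph determines the ``scheme'' of the field, so that the classification
theorem of~\cite{ALGM} applies. The graphs are counted by Tutte's
formula~\cite{Tutte}. Our proof of Theorem~\ref{main3} uses none of these
results, nor the Markus--Neumann theorem (see~\cite{EJ}). It rests on the
theorems of Sard, Bezout and Jordan and on basic facts about semialgebraic
sets and analytic flows.

The main idea is to take a function that vanishes exactly at the singular
points and at infinity, and to cut every trajectory at the extrema of this
function. Foci, limit cycles and polycycles then become one and the same
thing, a periodic germ of a map of intervals. The faces of the resulting graph
are flow boxes by construction, so an isomorphism of graphs extends to an
equivalence face by face.

Several ideas are borrowed. The plan of counting equipped planar graphs comes
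from~\cite{F2}. So do the truncation of spirals, the extra loop in an elliptic
sector, and the use of $P^2+Q^2$ together with Bezout's theorem, a method that
Fedorov credits to Khovanskii. Studying a flow on a surface through a
piecewise monotone return map is classical; see~\cite{FSU} for the history.
Dolich and Speissegger~\cite{DS} use such a map, built from a cell
decomposition, in their work on Dulac's problem. The code for planar graphs is
Tur\'an's~\cite{Turan}.

Section~\ref{section} constructs the cross-section and estimates its
complexity. Section~\ref{structure} cuts the phase space into boxes and
defines the graph, and Section~\ref{combinatorics} counts the graphs. The
Appendix shows that the graph determines the field up to equivalence.

\section{The cross-section}\label{section}

Fix a $*$-field $v$ of degree at most $n$, where $n\ge1$, and put $R=P^2+Q^2$.
Complete the plane to a sphere by a point $\infty$. This point and the
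singular points of $v$ are called \emph{punctures}, and $X$ is the sphere
without the punctures. From now on a trajectory means a trajectory in $X$,
parametrized by the complete flow $\phi_\theta$ of $v/(1+R)$. We write $L_v$
for the derivative along $v$.

\subsection{A height function}

For $b\in\R^2$ and $z=(x,y)$ put
\[
F(z)=R(z)\,e^{\langle b,z\rangle-|z|^2},\qquad F(\infty)=0,\qquad
G=L_vR+R\,\langle b-2z,v\rangle .
\]
The function $F$ is continuous on the sphere, positive on $X$ and zero at the
punctures. The derivative $L_vF$ has the sign of $G$. The polynomials $G$ and
$L_vG$ have degrees at most $d=3n+1$ and $4n$.

\begin{lemma}\label{generic}
For almost every $b$, zero is a regular value of $G$ on $X$, and $F$ is
constant on no trajectory.
\end{lemma}

\begin{proof}
The gradient of $G$ with respect to $b$ is $Rv$, which does not vanish on $X$.
The first claim thus follows from the parametric form of Sard's theorem.

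Consider the open set where $v$ and $L_vv$ are linearly independent. There the
equations $L_v\log F=L_v^2\log F=0$, which are linear in $b$, have a unique
solution $b=B(z)$, smooth in $z$. If $F$ is constant on a trajectory, this
trajectory stays in a compact subset of $X$. Hence it is not straight, and
some piece of it lies in our open set. On that piece $B\equiv b$, so $b$ is a
critical value of $B$. Apply Sard's theorem again.
\end{proof}

Fix such a $b$. By analyticity, $F$ is constant on no piece of a trajectory.
We also have:
\begin{equation}\label{mono}
\text{a half-trajectory on which $F$ is monotone tends to a puncture.}
\end{equation}
Indeed, its limit set is connected and $F$ is constant on it, so this set
contains no trajectory and cannot meet $X$.

\subsection{Folds and arcs}

The set $\Lambda=X\cap\{G=0\}$ is a smooth semialgebraic curve, closed in $X$.
It has finitely many components, each an oval or a line whose two ends tend to
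punctures. No piece of $\Lambda$ is a piece of a trajectory. Hence the zeros
of $L_vG$ on $\Lambda$ are isolated, and therefore finite in number.

Near a point of $\Lambda$ take analytic coordinates $(s,t)$ in which the
trajectories are the lines $s=\mathrm{const}$. Either $\Lambda$ is the graph
of a continuous function $t(s)$, or it is the graph of a function $s(t)$ with
a strict extremum at our point. In the second case the point is a \emph{true
fold}. The true folds are the points where $L_vG$ changes sign along
$\Lambda$. Choose one point on each oval that has no true fold. These points
and the true folds are together called \emph{folds}.

Let $\Sigma$ be $\Lambda$ without the folds. Its components are open
intervals, which we call \emph{arcs}. Trajectories cross the arcs, and we
orient each arc so that they cross it from right to left. An arc is \emph{low}
if $L_vG\ge0$ on it, and \emph{high} if $L_vG\le0$ on it. Along a trajectory,
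$F$ has a strict local minimum at each crossing of a low arc and a strict
local maximum at each crossing of a high arc.

\begin{proposition}\label{bezout}
Let $\tau$ be the number of folds. Let $k_-$ and $k_+$ be the numbers of ends
of low and of high arcs that tend to punctures. Then
\[
3\tau+4k_-+k_+\le(3n+1)(14n+8).
\]
\end{proposition}

\begin{proof}
Let $U$ be a polynomial of degree at most $e$. For almost every $c$ the
solutions of $G=0$, $U=c$ in $X$ are nondegenerate, so by Bezout's theorem
there are at most $de$ of them. We use this three times. Let $o$ be the number
of ovals without true folds. Let $k_0$ and $k_\infty$ be the numbers of ends
at singular points and at $\infty$, and let $l$ be the number of low ends at
singular points.

Take $U=L_vG$ and a small $c>0$. There is a solution next to each true fold
and on each low end at a singular point. Hence $\tau-o+l\le4nd$.

Next let $U$ be a linear combination of $P$ and $Q$ that vanishes identically
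on no component of $\Lambda$, and take $c=\pm\epsilon$ with $\epsilon$ small.
Each end at a singular point gives a solution. On an oval without true folds
$\langle\nabla G,v\rangle$ does not change sign, so $v$ makes a full turn.
Thus $U$ takes both signs there, which gives four solutions. Hence
$k_0+4o\le2nd$.

Finally, $U=|z|^2$ with a large $c$ gives $k_\infty\le2d$. Altogether,
\[
3\tau+4k_-+k_+\le3(\tau-o+l)+(k_0+3o)+4k_\infty\le d(14n+8).\qedhere
\]
\end{proof}

\subsection{The return map}

The curve $\Lambda$ cuts the trajectories into \emph{segments}, on each of
which $F$ is strictly monotone. By~\eqref{mono} every segment has two
endpoints. The upper one is a fold or lies on a high arc. The lower one is a
fold, is a puncture, or lies on a low arc.

If a segment starts at $p\in\Sigma$ and finishes at $q\in\Sigma$, put
$f(p)=q$. The map $f$ is injective and interchanges points of low and high
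arcs. Its domain is open, and it is continuous and increasing on each interval
of the domain. On the low arcs, $f$ and $f^{-1}$ are undefined only at the
finitely many points that are joined to a fold by a segment. One of the points
$p$, $f(p)$ is always on a low arc, so \emph{the domain and the range of $f$
are finite unions of open intervals}.

\begin{definition}
A \emph{box} is a continuous map $\psi\colon[0,1]^2\to S^2$ that embeds the
open square in $X$, preserving orientation, and such that $\psi(s,\cdot)$ runs
forward along a trajectory for $0<s<1$. The paths $\psi(\cdot,0)$ and
$\psi(\cdot,1)$ are its \emph{bottom} and \emph{top}. The paths
$\psi(0,\cdot)$ and $\psi(1,\cdot)$ are its \emph{sides}. Any of the four may
be constant.
\end{definition}

\begin{lemma}\label{box}
Let $I$ be an open interval of a high arc. Suppose that the segments starting
on $I$ all finish on $\Sigma$, or all finish at punctures. Then they fill a
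box. Each side of this box is either constant or a piece of a trajectory on
which $F$ is strictly monotone, possibly with a puncture as its lower
endpoint. The same holds with time reversed.
\end{lemma}

\begin{proof}
Let $p(s)$, $0<s<1$, parametrize $I$, and let $q(s)$ be the lower endpoint of
the segment from $p(s)$. Both $p(s)$ and $F(q(s))$ extend continuously to
$[0,1]$. On the open square, let $\psi(s,t)$ be the point of this segment at
which $F$ equals
\[
u(s,t)=(1-t)F(p(s))+tF(q(s)).
\]
Let points $(s_j,t_j)$ of the open square tend to $(s,t)\in[0,1]^2$. We show
that $\psi(s_j,t_j)$ has a limit depending only on $(s,t)$.

If $p(s)$ is a puncture, then $F$ tends to $0$ uniformly on the segments from
$p(s_j)$. Being connected, they shrink to $p(s)$.

Otherwise write $\psi(s_j,t_j)=\phi_{\theta_j}(p(s_j))$ and pass to a
subsequence with $\theta_j\to\theta\le\infty$. Then $F$ decreases along the
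trajectory of $p(s)$ during the time $[0,\theta)$. If $\theta<\infty$, the
limit is $\phi_\theta(p(s))$. If $\theta=\infty$, this trajectory tends to a
puncture $O$ by~\eqref{mono}. For large $j$ the segment from $p(s_j)$ comes
arbitrarily close to $O$ before it reaches $\psi(s_j,t_j)$, and $F$ keeps
decreasing, so the limit is $O$.

In both cases the limit is the unique point of height $u(s,t)$ on the closure
of the maximal piece of trajectory descending from $p(s)$. This proves the
continuity and describes the sides.
\end{proof}

We call these boxes \emph{elementary}. If the top of one elementary box is the
bottom of the next, we can match the parameters $s$ and \emph{stack} them. The
sides of a stack move forward along trajectories, but they may pause and may
pass through punctures.

\section{The structure of $P$-fields}\label{structure}

Fix an admissible set $\Pi$ that contains at most $H$ limit cycles. It is
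invariant, since its boundary consists of trajectories.

\subsection{Special trajectories}

Consider an end of a low arc at a puncture. Both $f$ and $f^{-1}$ are defined
near it, so it adjoins two elementary boxes. The side of each of them at this
end is constant or is a half-trajectory tending to the puncture. The
trajectories obtained in this way, at most two, are the \emph{separatrices} of
the end.

\begin{definition}
A trajectory in $\Pi$ is \emph{special} if it is a separatrix, is a limit
cycle, or passes through a fold.
\end{definition}

\begin{lemma}\label{alternative}
Suppose that an open interval $J\subset\Sigma\cap\Pi$ meets no special
trajectory. Then either $f$ is defined on all of $J$, or all segments starting
on $J$ finish at punctures. The same holds with time reversed.
\end{lemma}

\begin{proof}
No segment starting on $J$ finishes at a fold. So it suffices to show that an
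endpoint $p\in\Sigma\cap\Pi$ of a component $I$ of the domain of $f$ lies on a
special trajectory. If $I$ is low, the segment from $p$ finishes at a fold. If
$I$ is high, a side of the box over $I$ joins $p$ to an endpoint of the low
interval $f(I)$, which is a component of the range of $f$. That endpoint is a
puncture, is a fold, or is joined to a fold by a segment. In the first case
$p$ lies on a separatrix, and in the other two on a trajectory through a fold.
\end{proof}

\subsection{Traps}

A \emph{germ} is the germ at $p$ of an interval $(p,a)$ of an arc. Here $a$
may lie on either side of $p$, and $p$ may be an end of the arc. The domain of
$f$ is a finite union of intervals, so each germ lies inside it or outside it.
Those inside are mapped injectively to germs. If $f$ permutes some germs
cyclically, the sides of the elementary boxes at these germs form a closed
path, the \emph{rim} of the cycle.

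\begin{lemma}\label{rim}
Either a rim is a closed trajectory, or one of its germs is an end of a low
arc at a puncture. In the second case the rim consists of punctures and of
separatrices that meet $\Sigma$ finitely many times.
\end{lemma}

\begin{proof}
A rim cannot be a single point of $X$, because the field is rectifiable near
such a point. So a rim that avoids the punctures is a closed trajectory.
Otherwise some side has its lower endpoint at a puncture. Each trajectory on
the rim then leaves a puncture along such a side, and it is covered by
finitely many sides.
\end{proof}

A non-closed trajectory $\gamma$ \emph{spirals} forward if its positive half
meets $\Sigma$ infinitely often. Note that $\gamma$ passes through each fold
at most once. So if it does not spiral, it tends to a puncture
by~\eqref{mono}. If it spirals, its intersections with $\Sigma$ eventually
form an infinite orbit of $f$.

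By the usual Jordan curve argument, the successive intersections of $\gamma$
with any one arc are monotone on that arc. On each arc visited infinitely
often they therefore accumulate at exactly one germ. The map $f$ sends this
finite set of germs injectively into itself, so the set contains a cycle. Let
$m$ be its length, put $r=f^m$, and let $p$ be the endpoint of one of its
germs. Take $a\in\gamma$ on this germ, close enough to $p$. Then the intervals
$f^i((p,a])$, $0\le i<m$, are defined and disjoint, and $r^j(a)$ tends
monotonically to $p$. Consequently
\begin{equation}\label{fund}
(p,a]\ \text{is the disjoint union of the intervals}\
r^j\bigl((r(a),a]\bigr),\quad j\ge0.
\end{equation}

Put $I=(p,a)$ and stack the elementary boxes starting on
$I,f(I),\dots,f^{m-1}(I)$. The result is an \emph{attracting trap}. Its bottom
is $[p,a]$ and its top is $[p,r(a)]$. One side is the rim, and the other is
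the turn of $\gamma$ from $a$ to $r(a)$. We call $(r(a),a]$ the
\emph{entrance} and $f(I),\dots,f^m(I)$ the \emph{inner intervals}. Reversing
time, we obtain \emph{repelling traps}.

Choose one trap for each cycle of germs that arises in this way from a special
trajectory. Take $p$ to be a puncture whenever the cycle allows it, and take
the traps so small that their intervals are disjoint. By~\eqref{fund} the
interval $(p,a]$ meets no closed trajectory, so the trap lies in $\Pi$. If its
rim is a closed trajectory, it is a limit cycle. By Lemma~\ref{rim}, the rim
of a trap therefore always consists of special trajectories and punctures.

By~\eqref{fund}, a special trajectory that meets the interval $(p,a]$ of an
attracting trap first meets it in the entrance. Discard the part of the
trajectory after that point, except that on the trajectory through $a$ we keep
the turn up to $r(a)$. Do the same at the repelling traps with time reversed.
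Each \emph{truncated} special trajectory is closed, or has its two ends at
punctures or on traps. It meets $\Sigma$ finitely many times.

\subsection{Strips and rings}

The truncated special trajectories cut $\Sigma$ into finitely many open
intervals. The inner intervals of the traps are among them. The remaining ones
that lie in $\Pi$ are called \emph{gaps}. The discarded parts meet $\Sigma$
only in inner intervals, so Lemma~\ref{alternative} applies to every gap.

\begin{lemma}\label{gaps}
Let $J$ be a gap that is not in the entrance of an attracting trap, and
suppose that $f$ is defined on $J$. Then $f(J)$ is a gap that is not in the
entrance of a repelling trap. The same holds with time reversed.
\end{lemma}

\begin{proof}
The interval $f(J)$ meets no special trajectory, so it lies in a gap or inner
interval $J'$. The inner intervals of an attracting trap are reached only from
its entrance and its inner intervals, so $J'$ is not one of them. Nor does
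$J'$ lie in the entrance or in an inner interval of a repelling trap, for then
$J$ would meet an inner interval. Thus $J'$ is a gap of the stated kind. By
Lemma~\ref{alternative}, $f^{-1}$ is defined on all of $J'$, and the same
argument with time reversed gives $f^{-1}(J')\subset J$.
\end{proof}

The steps $J\mapsto f(J)$ of Lemma~\ref{gaps} arrange the gaps into finite
chains and cycles.

The first gap of a chain lies in the entrance of a repelling trap, or else it
is reached by segments from a puncture. The last gap has the symmetric
property. Stack the elementary boxes along the chain, including those that
come from or go to a puncture. The result is a \emph{strip}. Its bottom and
its top are each a puncture or a closed interval of an entrance.

In each cycle choose one gap $J$ and stack the elementary boxes from $J$ back
to $J$. The result is a \emph{ring}. Both of its sides are rims. Let
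$r\colon J\to J$ be its return map. A fixed point of $r$ lies on a closed
trajectory that is not a limit cycle. The Poincar\'e map of such a trajectory
is analytic and so is the identity. Hence the set of fixed points is open and
closed in $J$. Thus $r$ is the identity, or $r(x)>x$ throughout, or $r(x)<x$
throughout.

\subsection{The equipped graph}\label{graph}

Let $\Gamma$ be the union of the punctures in $\Pi\cup\{\infty\}$, the
truncated special trajectories, and the bottoms and tops of all traps, strips
and rings. Its vertices are these punctures and the points where a bottom or a
top meets a truncated trajectory. A closed trajectory that has no vertex is
given one. There are two kinds of edges: \emph{trajectory edges}, oriented by
the flow, and \emph{transversal edges}, oriented as the arcs.

A segment in $\Pi$ that is not part of a truncated special trajectory either
was discarded or has its upper endpoint in a gap or an inner interval. In both
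cases it lies in exactly one trap, strip or ring. So the interiors of these
boxes are disjoint open discs whose union is $\Pi\setminus\Gamma$. They are
thus the faces of $\Gamma$ in $\Pi$, and the boundary of each square runs once
around the corresponding face.

We make two additions to $\Gamma$.
\begin{enumerate}
\item Suppose that the bottom, the top and exactly one side of a strip $\psi$
are constant, as in an elliptic sector. Add the loop $\psi(\frac12,\cdot)$ as
a trajectory edge. It splits the strip into two strips.
\item Since boxes have connected boundaries, $\Gamma$ meets each component of
$\Pi\cup\{\infty\}$ in a connected set. Each component not containing $\infty$
has a limit cycle on its boundary. So we can make $\Gamma$ connected by adding
at most $H$ edges outside $\Pi$. We count them as transversal and orient them
arbitrarily.
\end{enumerate}

Now equip $\Gamma$ with labels. On a vertex we record whether it is $\infty$,
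a singular point or a regular point. On an edge we record its kind and its
orientation. On a face we record whether it lies outside $\Pi$, is a ring with
$r(x)>x$, is a ring with $r(x)<x$, or is none of these. Thus \emph{each
vertex, edge and face has at most four possible labels}. Two equipped graphs
are isomorphic if an orientation-preserving homeomorphism of the sphere takes
one to the other and respects the labels.

\begin{proposition}\label{complete}
$P$-fields with isomorphic equipped graphs are orbitally topologically
equivalent.
\end{proposition}

The proof is in the Appendix.

\section{Combinatorics}\label{combinatorics}

\begin{proposition}\label{size}
The graph $\Gamma$ has at most $(3n+1)(14n+8)+7H$ edges.
\end{proposition}

\begin{proof}
First we list the edges, leaving aside the two additions. A non-closed special
trajectory contributes one trajectory edge, and one edge of an entrance for
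each direction in which it spirals. A trap contributes the edge $[p,r(a)]$ and
the turn from $a$ to $r(a)$. If $p$ is not a puncture, it contributes one more
edge, since $p$ subdivides a trajectory. A ring contributes its bottom and at
most two subdivisions, that is, at most $3/2$ edges for each of its two rims.
A closed special trajectory has as many edges as vertices, so its edges are
already counted, unless it had to be given a vertex.

We charge the contributions of traps and rings to their rims. By
Lemma~\ref{rim}, each rim can in turn be charged to a closed special
trajectory or to a low end at a puncture. Different rims have different germs,
so a closed trajectory receives at most two rims and an end at most one. The
costs are as follows.
\begin{itemize}
\item A limit cycle costs at most $3+3=6$.
\item Any other trajectory through a fold costs at most $3$. If it is not
closed, it spirals in at most two directions. If it is closed, it is not the
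rim of a trap, so it costs at most $\frac32+\frac32$.
\item A low end at a puncture costs at most $4$, together with its
separatrices. If it receives no rim, each separatrix costs at most $2$, as it
spirals in at most one direction. If it receives a rim, that rim costs at most
$2$, by the choice of $p$ in the case of a trap. The separatrices then lie on
the rim, so they do not spiral and cost $1$ each.
\end{itemize}

A strip that receives a loop begins at a puncture. Its first gap is therefore
high, and it has an end at this puncture. So there are at most $k_+$ loops.
With the connecting edges, the total is at most $3\tau+4k_-+k_++7H$. Apply
Proposition~\ref{bezout}.
\end{proof}

\begin{proposition}\label{count}
Up to isomorphism there are at most $17\cdot256^E$ connected equipped graphs
on the sphere with at most $E$ edges.
\end{proposition}

\begin{proof}
Let the graph have $j$ edges. Following~\cite{Turan}, choose a spanning tree
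and walk once around it. Write ``('' and ``)'' on the first and second passage
along an edge of the tree. Write ``['' and ``]'' on the first and second
crossing of any other edge. By planarity, the brackets of each kind are paired
in the usual way. So this word of length $2j$ determines the graph together
with the cyclic order at each vertex, and hence the embedding. There are at
most $16^j$ words.

By Euler's formula, the vertices, edges and faces number $2j+2$ in all. So
there are at most $4^{2j+2}$ ways to label them. Finally,
$\sum_{j\le E}16\cdot256^j<17\cdot256^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $n\ge2$. Then $(3n+1)(14n+8)\le63n^2$. By Propositions~\ref{complete},
\ref{size} and~\ref{count}, the number of classes is at most
\[
17\cdot256^{63n^2+7H}<10^{153n^2+17H},
\]
because $256^{63}<10^{152}$ and $256^7<10^{17}$.

A $*$-field of degree at most $1$ has no limit cycles, so $\Pi=\R^2$. If it
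has a singular point, it is a linear sink, source, saddle or centre. If it has
none, some linear function $\ell$ satisfies $L_v\ell=1$, and the field is
equivalent to a constant one. So there are five classes for $n=1$ and one for
$n=0$.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition~\ref{complete}}

Fix an isomorphism of the equipped graphs $\Gamma$ and $\Gamma'$. Objects of
the second field are marked with a prime. We construct an equivalence $h$,
first on the edges and then on the boxes.

\subsection{Matching the boxes}

Walk around a box, keeping it on the left. We pass along the bottom and one
side in the direction of their edges, and then along the top and the other
side against it. The bottom and top consist of transversal edges, and the
sides consist of trajectory edges. Hence the labels show to which of the four
parts each step of the walk belongs.

They also show where each part begins, provided that at least two parts are
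nonconstant or the walk has at most one step. This is always the case. Traps
and rings have nonconstant bottoms and tops. A strip between an entrance and a
puncture has nonconstant sides. Strips between two punctures with exactly one
nonconstant side were dealt with by the loops of Section~\ref{graph}.

So the isomorphism matches bottoms, tops and sides. It also matches the types
of the boxes. The bottom and top of a ring are the same edge, those of a trap
share an edge but are different, and those of a strip share no edge.

\subsection{The homeomorphism on the edges}

If the bottom and top of a box are both nonconstant, we call
$\psi(s,0)\mapsto\psi(s,1)$ its \emph{holonomy}. We map each edge in $\Pi$
onto the corresponding edge by an increasing homeomorphism $h$, in such a way
that $h$ commutes with all holonomies.

On the trajectory edges $h$ is arbitrary. Each edge of an entrance is the
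bottom or the top of exactly one strip. For each strip that has such an edge,
choose $h$ arbitrarily on it. If the strip has a second one, carry $h$ over by
the holonomy.

Now $h$ is defined on the entrance of every trap. Using~\eqref{fund}, extend
it to $(p,a]$ by the rule $h\circ r^j=(r')^j\circ h$. This is a monotone
bijection onto $(p',a']$, so it extends to a homeomorphism
$[p,a]\to[p',a']$.

For a ring whose return map is the identity, take any $h$ on the gap $J$. For
any other ring, choose $h$ from an interval $[x,r(x)]$ onto an interval
$[x',r'(x')]$, and extend it by the same rule with $j\in\mathbb Z$. By the
labels, $r$ and $r'$ move points in the same direction, so this gives an
increasing bijection $J\to J'$.

\subsection{Extension to the boxes}

Let $\psi$ and $\psi'$ be corresponding boxes. Since $h$ commutes with the
holonomy, we can change the parameter $s$ in $\psi'$ so that
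$h\circ\psi=\psi'$ on the bottom and on the top.

It remains to adjust the sides. For $i=0,1$ let $\lambda_i$ parametrize the
edge path traced by $\psi(i,\cdot)$, without pauses. Then
$\psi(i,t)=\lambda_i(\mu_i(t))$ for a continuous nondecreasing surjection
$\mu_i$ of $[0,1]$. If the side is constant, take $\lambda_i$ constant and
$\mu_i(t)=t$. The map
\[
\kappa(s,t)=\bigl(s,\ (1-s)^2\mu_0(t)+2s(1-s)\,t+s^2\mu_1(t)\bigr)
\]
is a continuous surjection of the square onto itself. It fixes the bottom and
the top, and it is an increasing homeomorphism on each vertical line with
$0<s<1$. As $\psi$ is constant on the fibres of $\kappa$, we have
$\psi=\tilde\psi\circ\kappa$, where $\tilde\psi$ is a box with sides
$\lambda_0$ and $\lambda_1$. In the same way replace $\psi'$ by a box
$\tilde\psi'$ with sides $h\circ\lambda_0$ and $h\circ\lambda_1$.

Now $h\circ\tilde\psi=\tilde\psi'$ on the whole boundary of the square, and we
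define $h$ in the interior of the box by this same formula. We obtain a
bijection $h\colon\Pi\cup\{\infty\}\to\Pi'\cup\{\infty\}$. It is continuous on
each of the finitely many closed edges and closed boxes, so it is a
homeomorphism.

By the labels of the vertices, $h$ fixes $\infty$ and matches the singular
points. Every trajectory in $\Pi$ is a chain of trajectory edges and vertical
lines of boxes, joined at regular points. Both $h$ and $h^{-1}$ take such
pieces to such pieces and preserve their direction. Hence $h$ restricts to an
orbital topological equivalence $\Pi\to\Pi'$.\qed

\end{document}
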